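\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\title{\Large Note on packing transversals in hereditary hypergraph families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hereditary family of hypergraphs whose $h$-heavy members are properly $\chi$-colorable. We prove that for every fractional transversal $x$ of a member and every $k\ge2$ there are $k$ transversals that use each vertex $v$ at most
\[
O\bigl(k\,x(v)+\log^{O(1)}k\bigr)
\]
times. The constants depend only on $\chi$ and $h$, and not on the number of vertices, the degrees or the edge sizes. The coloring hypothesis is also necessary. As a consequence, the conjectured linear bound $m_k=O(k)$ for polychromatic colorings holds as soon as every vertex is repeated $\log^{O(1)}k$ times.
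\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC):} 05C15, 05C65

\medskip

On terminology: Hypergraphs are finite and logarithms have base two. The trace of a hypergraph on a vertex set $X$ is obtained by intersecting every edge with $X$. A family $\F$ is hereditary if it is closed under taking traces and deleting edges. We call a hypergraph $h$-heavy if it has no edge with fewer than $h$ vertices. A transversal is a vertex set that meets all edges, and a fractional transversal is a nonnegative function on the vertices whose sum over each edge is at least one. Two vertices are twins if they lie in the same edges.

A coloring is proper if no edge is monochromatic, and polychromatic if all color classes are transversals. As in \cite{P3}, we write $p_k(\F)$ and $m_k(\F)$ for the least $m$ such that all $m$-heavy members of $\F$ have a proper, respectively polychromatic, $k$-coloring.

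The main question about these thresholds is whether $m_2(\F)<\infty$ implies $m_k(\F)=O(k)$, see \cite[Section~2]{survey}. This holds when $m_2=2$ \cite{Ber72} and in several geometric cases, such as translates of a convex polygon \cite{GV11}. Lower bounds on $m_3$ are given in \cite{P1,P2,P3}. In \cite[Theorems~2 and~5]{P3}, P\'alv\"olgyi shows that the weighted transversal problem has a bounded integrality gap whenever some $p_\chi(\F)$ is finite. By duality, this is the fractional version of the linear bound: for every fractional transversal $x$, there is a random transversal containing each vertex $v$ with probability $O(x(v))$. For many geometric families such distributions were obtained earlier by quasi-uniform sampling \cite{Var10,CGKS12}.

A coloring requires a bound at every vertex simultaneously. If we draw $k$ of these random transversals, then a union bound shows that each $v$ is used $O(kx(v)+\log|V|)$ times, which says nothing when the hypergraph is large. Our result removes the dependence on its size.

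\begin{thm}\label{thm:main}
For all $\chi,h\ge2$ there is a constant $C$ with the following property. Let $\F$ be hereditary with $p_\chi(\F)\le h$, let $x$ be a fractional transversal of $\HH\in\F$, and let $k\ge2$. Then $\HH$ has transversals $T_1,\dots,T_k$ such that every vertex $v$ belongs to at most
\[
C\bigl(k\,x(v)+\log^Ck\bigr)
\]
of them.
\end{thm}

Averaging and letting $k\to\infty$ recovers the bounded integrality gap, although not the linear dependence on $h$ obtained in \cite{P3}. For fixed $k$ we get polychromatic colorings at a linear threshold.

\begin{cor}\label{cor:twins}
Let $\F$ and $C$ be as in Theorem~\ref{thm:main}. If $\HH\in\F$ is $2Ck$-heavy and each of its twin classes has at least $2C\log^Ck$ vertices, then $\HH$ has a polychromatic $k$-coloring.
\end{cor}

\begin{proof}
Keep one vertex $v$ from each twin class, and let $n_v$ be the size of its class. Then $x(v)=n_v/(2Ck)$ is a fractional transversal of the trace. Theorem~\ref{thm:main} uses $v$ at most $n_v$ times, so we can assign these uses to distinct twins.
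\end{proof}

Adding twins preserves the hypothesis $p_\chi\le h$. As observed in \cite{P3}, in any trace one can use two colors on each repeated vertex and apply the hypothesis to the unrepeated ones. Thus Corollary~\ref{cor:twins} applies to every member of $\F$ with suitable vertex multiplicities. It covers, for instance, multiple coverings by pseudo-disks \cite{Smo07}, even though without repetitions a thick covering by unit disks need not split into two \cite{PP16}. We do not settle whether the repetitions can be dropped when $\chi=2$, which is the original question.

Theorem~\ref{thm:main} extends to no other hereditary family. Indeed, suppose that its conclusion holds for $\F$. For a $4C$-heavy member, take $x\equiv1/(4C)$ and a constant $k$ so large that no vertex lies in all $k$ transversals. Color each vertex by the index of a transversal not containing it. This coloring is proper, so $p_k(\F)<\infty$.

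The proof gives several colors to each vertex, in $O(\log k)$ rounds. In each round, a vertex looks at the edges that resemble the ones through it, and picks a few of the colors that they still miss. Section~\ref{sec:graph} provides a sparse graph that lets a vertex see enough of these edges, and Section~\ref{sec:large} disposes of very large edges. Section~\ref{sec:nets} provides the rule for picking colors, and Section~\ref{sec:packing} shows that each round halves the bound on the number of missing colors.

From now on $\chi$ and $h$ are fixed, and $\F$ is the largest hereditary family with $p_\chi(\F)\le h$. The letter $C$ denotes a constant depending only on the fixed parameters, whose value may change from line to line. The members of $\F$ have VC-dimension at most $\chi(h-1)$, since otherwise some trace contains all $h$-subsets of $\chi(h-1)+1$ vertices. We use three standard facts about a set system of VC-dimension $d$. The symmetric differences of its members have bounded VC-dimension, by the Sauer--Shelah lemma. Its dual has VC-dimension less than $2^{d+1}$ \cite{Ass83}. Finally, for every probability measure and $0<\delta<1$, it has a subsystem of size at most $(C/\delta)^d$ such that each member differs from a member of the subsystem in measure at most $\delta$ \cite{Hau95}. We call the last fact the packing lemma.

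\section{The sparse graph}\label{sec:graph}

The following lemma is proved by the telescoping comparison of packings from \cite[Section~2]{P3}. We apply it in expectation and use a different final estimate. For edge weights $y$, let $y(u,v)$ be the total weight of the edges containing both $u$ and $v$.

\begin{lem}\label{lem:weights}
There are constants $r\ge h$ and $D_0$ with the following property. Let an $r$-uniform member of $\F$ have nonnegative edge weights $y$ and vertex weights $c$ such that $y(u,v)\le\min(c(u),c(v))$ for all $u\ne v$. Then $\sum_Ey(E)\le D_0\sum_vc(v)$.
\end{lem}

\begin{proof}
Put $A=e^{12\chi}$, $p=1/(8\chi A)$ and $r=\lceil4\chi h/p\rceil$, and suppose that the conclusion fails for a large $D_0$. Let $\ell(v)=\sum_{E\ni v}y(E)$. Repeatedly delete a vertex with $\ell(v)\le D_0c(v)$, together with its edges. A nonempty hypergraph remains, in which $\ell(v)>0$ and $y(u,v)\le\ell(v)/D_0$ for all $u\ne v$. Let $V$ be its vertex set and put $\Lambda=\sum_v\ell(v)$.

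A packing is a nonnegative edge weighting $z$ whose load at each $v$ is at most $\ell(v)$. Its total weight is at most $\Lambda/r$. It avoids a set if all edges in its support do. Its slack on $U\subseteq V$ is
\[
\sigma_z(U)=\sum_{v\in U}\Bigl(\ell(v)-\sum_{E\ni v}z(E)\Bigr).
\]
Partition $V$ into classes $V_i=\{v:a_i/2<\ell(v)\le a_i\}$, where $a_1<\dots<a_n$ are powers of two. Let $X$ contain each vertex independently with probability $p$. Properly $\chi$-color the traces on $X$ of size at least $h$, and let $B$ be a color class of largest $\ell$-weight. For $1\le i\le n+1$, put $B_i=B\cap V_{\ge i}$ and
\[
F_i=\min\bigl\{Ap\,\sigma_z(V_{<i})+\sigma_z(B_i): z\text{ is a packing avoiding }X\setminus B_i\bigr\}.
\]
An edge that avoids $X\setminus B$ has fewer than $h$ vertices in $B$. Hence
\begin{equation}\label{eq:first}
\Ex F_1\ge p\Lambda/\chi-h\Lambda/r\ge 3p\Lambda/(4\chi).
\end{equation}

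To bound $F_{n+1}$, give weight $y(E)(1-p)^{1-r}$ to each edge $E$ avoiding $X$. Conditioned on $v\notin X$, the load at $v$ has mean $\ell(v)$ and variance at most $(1-p)^{-2r}r\ell(v)^2/D_0$. For large $D_0$, its expected excess over $\ell(v)$ is therefore at most $p\ell(v)/r$. Decreasing the weights by at most the total excess gives a packing. The expected sum of the loads was $(1-p)\Lambda$ before this decrease, so the expected slack on $V$ is at most $2p\Lambda$ after it. Thus
\begin{equation}\label{eq:last}
\Ex F_{n+1}\le2Ap^2\Lambda=p\Lambda/(4\chi).
\end{equation}

Now fix $i\le n$. For any $B'\subseteq X\cap V_{\ge i}$, let $z$ minimize $Ap\,\sigma_z(V_{\le i})+\sigma_z(B'\setminus V_i)$ among the packings avoiding $X\setminus B'$. Break ties so that $z$ depends only on $X\setminus B'$ and $B'\setminus V_i$. Put
\[
g_i(X,B')=\sigma_z(B'\cap V_i)-Ap\,\sigma_z(V_i).
\]
A packing that avoids $X\setminus B_{i+1}$ also avoids $X\setminus B_i$, so $F_i\le F_{i+1}+g_i(X,B_i)$.

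Suppose that $B'$ is a uniformly random subset of $X\cap V_{\ge i}$. Given $X\setminus B'$ and $B'\setminus V_i$, the vertices of $V_i$ lie in $B'$ independently, each with probability at most $p$, and their slacks lie in $[0,a_i]$. The inequality $e^{12\chi u}\le1+Au$ for $0\le u\le1$ gives $\Ex\exp(12\chi g_i(X,B')/a_i)\le1$. Keeping only the outcome $B'=B_i$, we get
\[
\Ex\Bigl[2^{-|X\cap V_{\ge i}|}\exp\bigl(12\chi g_i(X,B_i)/a_i\bigr)\Bigr]\le1.
\]
By Jensen's inequality, $\Ex g_i(X,B_i)\le a_ip|V_{\ge i}|\ln2/(12\chi)$. Since $\sum_ia_i|V_{\ge i}|\le4\Lambda$, it follows that $\Ex F_1\le\Ex F_{n+1}+p\Lambda/(4\chi)$. This contradicts \eqref{eq:first} and \eqref{eq:last}.
\end{proof}

\begin{lem}\label{lem:graph}
Let $\HH\in\F$ have edges of size at most $s$, and let $0<\eta<1$. There is a graph on $V(\HH)$, with an orientation of outdegree at most $Cs/\eta$, such that every edge of $\HH$ contains at most $\eta s^r$ independent $r$-sets.
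\end{lem}

\begin{proof}
We may assume $s\ge r$. Put $D=8D_0/\eta$. Consider the arrays $\xi(v,u)\in[0,1]$, indexed by ordered pairs of distinct vertices, with $\sum_u\xi(v,u)\le Ds$ for every $v$. For an edge $E$, define the convex function
\[
f_E(\xi)=\sum_{S\in\binom Er}\Bigl(1-\sum_{u,v\in S,\ u\ne v}\xi(v,u)\Bigr)_+ .
\]
Let $\mu$ be a probability distribution on the edges, and let $w(v)$ and $w(u,v)$ be the probabilities that the random edge contains the indicated vertices. Set $\xi(v,u)=1$ if $w(u,v)>w(v)/D$, and $\xi(v,u)=0$ otherwise. This array is feasible, since $\sum_uw(u,v)\le sw(v)$. Call an $r$-set bad if $\xi$ vanishes on all its pairs, so that $f_E(\xi)$ counts the bad subsets of $E$.

Let $X$ contain each vertex independently with probability $1/s$. Give each bad set $S\subseteq X$ the weight $\mu\{E:E\cap X=S\}$. The expected total weight is at least $\Ex_\mu f_E(\xi)/(4s^r)$. Lemma~\ref{lem:weights} applies to the bad sets of positive weight with $c=w/D$, and the expected sum of $c$ over $X$ is at most $1/D$. Hence $\Ex_\mu f_E(\xi)\le\eta s^r/2$.

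By the minimax theorem, a single feasible $\xi$ satisfies $f_E(\xi)\le\eta s^r/2$ for all $E$. Draw an arc from $v$ to $u$ if $\xi(v,u)\ge1/(2r^2)$. The outdegrees are at most $2r^2Ds$, and every independent $r$-subset of $E$ contributes at least $1/2$ to $f_E(\xi)$.
\end{proof}

We use this graph through two consequences. In an ordered graph, $N(v)$ denotes the set of earlier neighbors of $v$.

\begin{lem}\label{lem:clique}
Let $\HH\in\F$ have edges of size at most $s$, and let $0<\gamma\le1/2$. There is an ordered graph on $V(\HH)$ with $|N(v)|\le\gamma^{-C}s$ for all $v$ and with the following property. Every subset $B$ of an edge of $\HH$ with $|B|\ge\gamma s$ contains a set $K$ of size at least $\gamma^Cs$ in which each vertex has at most $\gamma|K|$ non-neighbors.
\end{lem}

\begin{proof}
Put $\beta=\gamma/2$ and apply Lemma~\ref{lem:graph} with $\eta=\beta^{r(r+1)}/(2\,r!)$. Repeatedly removing a vertex of minimum degree gives the required order, in reverse.

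Suppose that in every $U\subseteq B$ with $|U|\ge\beta^r|B|$, at least half of the vertices have more than $\beta|U|$ non-neighbors in $U$. Choosing such a vertex and passing to its non-neighbors $r$ times, we find at least $(\beta^r|B|/2)^r>r!\,\eta s^r$ ordered independent $r$-tuples, which is impossible. So in one such $U$, more than half of the vertices have at most $\beta|U|$ non-neighbors. These vertices form $K$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $\lambda\ge2$ and $M\ge2$. Every member of $\F$ has a coloring with at most $(\lambda\log M)^C$ colors in which each edge $E$ with $2r\lambda\le|E|\le M$ has at most $|E|/\lambda$ vertices of each color.
\end{lem}

\begin{proof}
For each power of two $s\le2M$, let $G_s$ be the graph of Lemma~\ref{lem:graph} for the edges of size at most $s$, with $\eta=(2r\lambda)^{-r}/2$. Give weight $1/s$ to each edge of $G_s$, and add up these weighted graphs. Every set $Y$ spans weight at most $W|Y|$, where $W=C\lambda^r\log M$. We can thus order the vertices so that each sends weight at most $2W$ backwards. A greedy coloring with more than $16\lambda r^2W$ colors ensures that each vertex sends weight less than $1/(8\lambda r^2)$ to earlier vertices of its own color.

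Suppose that $s/2<|E|\le s$ and that $B\subseteq E$ is monochromatic with $|B|>|E|/\lambda\ge2r$. Then $\binom{|B|}r\ge2\eta s^r$, so at least half of the $r$-subsets of $B$ span an edge of $G_s$. The density of $G_s$ on $B$ is therefore at least $1/r^2$. Some vertex of $B$ has at least $(|B|-1)/(2r^2)\ge s/(8\lambda r^2)$ earlier neighbors in $B$, a contradiction.
\end{proof}

\section{The large edges}\label{sec:large}

Replacing an edge by a subset can take us out of $\F$, so edges of unbounded size need a separate argument. We first make proper colorings robust. The repeated splitting and merging in the proof follows the idea of Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ23}, who condense a weak random source by a walk on an expander.

\begin{lem}\label{lem:robust}
There are constants $\alpha$ and $m_0$ such that, for every integer $m\ge m_0$, each member of $\F$ has a $\chi$-coloring in which every edge of size at least $m$ has at least $m/\log^\alpha m$ vertices outside each color class.
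\end{lem}

\begin{proof}
Fix a bound on the number of vertices and use downward induction on $m$. The claim is vacuous when $m$ exceeds this bound. We choose $\alpha$ first and then $m_0$. Put $L=\lceil\log m\rceil$, and let $\lambda$ be the least power of two that is at least $400L^3$.

For $y>m$, the induction hypothesis gives a coloring in which each edge of size at least $y$ has two colors appearing at least $y/(\chi\log^\alpha y)$ times each. Start with $y=m^2$ and apply this $\log\lambda$ times, always inside the current color classes. The thresholds stay above $m^2/(\chi(2L)^\alpha)^{\log\lambda}$, which exceeds $m$ if $m_0$ is large. We obtain $\chi^{\log\lambda}$ colors, and each edge of size at least $m^2$ has $\lambda$ colors appearing at least $m$ times each. Take the product with the coloring of Lemma~\ref{lem:spread} for $M=m^2$. This shows that every trace has a coloring with $D\le L^C$ colors, where $C$ does not depend on $\alpha$, satisfying the following.
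\begin{equation}\label{eq:seed}
\parbox{0.85\textwidth}{If $E$ is an edge and $2r\lambda\le y\le\min(|E|,m)$, then some $y$-subset of $E$ has at most $2y/\lambda$ vertices of each color.}
\end{equation}

Put $K_j=2^{j+1}D$, and let $J$ be the largest integer with $2r\lambda K_J\le m/(8L)$. Then $0\le J\le L$. For $j=0,\dots,J$ we construct a $K_j$-coloring in which every edge $E$ of size at least $m$ has a subset $E_j$ with
\[
m-\frac{jm}{2L}\le|E_j|\le m
\]
and with at most $m/2^j$ vertices of each color. Any coloring works for $j=0$.

For the step from $j$ to $j+1$, split each class into $D$ subclasses as in \eqref{eq:seed}. Send the subclasses independently to uniformly random colors from a new set of $K_{j+1}$ colors. For a set $Z$ of $2^{j+1}$ new colors, call an old class $Z$-bad if more than $w=\lambda/(16L)$ of its subclasses go into $Z$. Each subclass does so with probability $1/(2D)$, so a class is $Z$-bad with probability at most $2^{-w}\le2^{-25L^2}$. Put $b=\lfloor2^j/(8L)\rfloor+1$. There are at most $m^{16Lb+b}\le2^{17L^2b}$ ways to choose $Z$ and $b$ old classes. Hence we can fix the new coloring so that, for every $Z$, at most $2^j/(8L)$ classes are $Z$-bad.

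Given $E_j$, discard its vertices in the old classes where it has fewer than $2r\lambda$ vertices. This loses at most $m/(8L)$ vertices. In every other old class, replace its vertices by equally many vertices of $E$ from that class, chosen by \eqref{eq:seed}. Fewer than $2^{j+1}$ new colors appear more than $m/2^{j+1}$ times in the resulting set. Include them in a set $Z$ and discard all vertices whose new color is in $Z$. We lose at most $m/(8L)$ vertices from the $Z$-bad classes, and at most $2wm/\lambda=m/(8L)$ from the others. What remains is $E_{j+1}$.

Finally, $|E_J|\ge m/2$, and at most $m/8$ of its vertices lie in classes where it has fewer than $h$ vertices. Thus $E$ has at least $h$ vertices in each of at least $2^J/4$ classes. In each class, properly $\chi$-color the traces of size at least $h$. Now $E$ has at least $2^J/4$ vertices outside any given color. Since $2^J\ge m/(64r\lambda DL)$, this proves the claim for a suitable $\alpha$.
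\end{proof}

\begin{lem}\label{lem:large}
For large $k$, every $2^{C\log^2k}$-heavy member of $\F$ has $k$ transversals such that each vertex belongs to at most $\chi-1$ of them.
\end{lem}

\begin{proof}
We may assume that $k$ is a power of two. We maintain a list of at most $k$ sets, each containing at least $y$ vertices of every edge. Initially the only set is $V$ and $y=2^{C\log^2k}$.

A reduction step works as follows. Every vertex lying in at least $\chi$ sets of the list picks $\chi$ of them as its type. Apply Lemma~\ref{lem:robust} with $m=\lfloor y/(2k^\chi)\rfloor$ to the trace on the vertices of each type, identifying the colors with the sets in the type. Remove each such vertex from the set named by its color. Consider an edge and $y$ of its vertices in a set $T$. Either half of them have no type containing $T$, and these stay in $T$, or $m$ of them have a common type containing $T$. In the second case, at least $m/\log^\alpha m$ vertices of the edge stay in $T$. So a reduction divides $y$ by at most $k^{\chi+2}$.

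Now duplicate every set and perform $\chi-1$ reductions, and do this $\log k$ times. After each repetition, every vertex lies in at most $\chi-1$ sets. If $C$ is large, then $m\ge m_0$ throughout.
\end{proof}

For $\chi=2$ these transversals are disjoint, so $m_k\le k^{O(\log k)}$ in that case. For Theorem~\ref{thm:main}, the point of the lemma is that only $O(\log^2k)$ dyadic ranges of edge sizes remain.

\section{The nets}\label{sec:nets}

We need a list of $O(n)$ subsets of bounded size in an $n$-element set, most of which are $\varepsilon$-nets for a set system that is chosen only afterwards. In this section we fix a bound $d$ on its VC-dimension.

A design on a finite set $\Omega$ is a nonempty list of tuples of elements of $\Omega$ in which all tuples have the same length and all elements occur equally often. These two numbers are its arity and its degree. Write $P(Q)$ for the fraction of the entries of $Q$ that lie in the set $P$. The error of the design is the largest value of
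\[
\Ex_Q\max_{P\in\PP}|P(Q)-P(\Omega)|
\]
over all systems $\PP$ on $\Omega$ of VC-dimension at most $d$, where $Q$ is a uniformly random tuple of the list.

\begin{lem}\label{lem:planes}
There are a power of two $q$ and a constant $C$, depending only on $d$, such that the following holds. If $0<\varepsilon\le1/2$, and $t,b$ are powers of two with $\varepsilon^{-C}\le t\le b$, then a set of $b^q$ elements has a design with $tb$ tuples, arity $b^{q-1}$, degree $t$ and error at most $4\varepsilon$.
\end{lem}

\begin{proof}
Let $d'$ bound the VC-dimension of the symmetric differences of a system of VC-dimension $d$, and put $q=2^{d'+1}$. Let $\Omega$ consist of the polynomials of degree less than $q$ over $\mathbb F_b$. Fix distinct $\theta_1,\dots,\theta_t\in\mathbb F_b$. The tuples are the hyperplanes $\{f:f(\theta_i)=a\}$, for $i\le t$ and $a\in\mathbb F_b$.

Put $\delta=\varepsilon^{q2^q}/(q2^q)$. Given $\PP$, let $\PP_0$ be the subsystem from the packing lemma for the uniform measure and this $\delta$. Assign to each $P$ a set $P_0\in\PP_0$ such that $P\triangle P_0$ has density at most $\delta$. The evaluations $f(\theta_i)$ are pairwise independent, so Bessel's inequality gives $\Ex_Q(P_0(Q)-P_0(\Omega))^2\le1/t$ for each $P_0$. The error on $\PP_0$ is therefore at most $\sqrt{|\PP_0|/t}\le\varepsilon$.

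For each hyperplane $Q$, let $S_Q$ be a set of the form $P\triangle P_0$ with the largest density on $Q$. It suffices to show that $\Ex_QS_Q(Q)\le2\varepsilon$. Suppose otherwise, and let $G_i$ be the union of the sets $S_Q\cap Q$ over the hyperplanes in direction $i$. The average density of the $G_i$ exceeds $2\varepsilon$. By convexity, some $q$ of them have an intersection $G$ of density at least $(2\varepsilon-q/t)^q\ge\varepsilon^q$. Use the corresponding evaluations as coordinates to identify $\Omega$ with $\mathbb F_b^q$.

Choose a box $\prod_{i=1}^q\{a_i^0,a_i^1\}$ with independent uniform entries. By $q$ applications of the Cauchy--Schwarz inequality, all its corners lie in $G$ with probability at least $\varepsilon^{q2^q}$. Let $Q_i$ be the hyperplane on which coordinate $i$ equals $a_i^0$. A corner that uses $a_i^1$ is uniform and independent of $Q_i$, so it lies in $S_{Q_i}$ with probability at most $\delta$. By the choice of $\delta$, there is a box in which each $S_{Q_i}$ contains exactly the corners that use $a_i^0$. The symmetric differences thus have dual VC-dimension at least $q$, a contradiction.
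\end{proof}

We next reduce both parameters to constants. The degree reduction resembles the replacement and zig-zag products of graphs \cite{RVW02}.

\begin{lem}\label{lem:design}
For every $\varepsilon>0$ there is a constant $a$ such that every set of $2^n$ elements has a design with error at most $\varepsilon$ whose arity and degree are at most $a$.
\end{lem}

\begin{proof}
All arities and degrees below are powers of two. We use Lemma~\ref{lem:planes} in two operations.

To reduce the arity, suppose that it is divisible by $b^q$. Identify the positions in each tuple with $\mathbb F_b^q\times Y$, and replace the tuple by its $tb$ subtuples indexed by the sets $Q\times Y$, where $Q$ is a hyperplane. The arity is divided by $b$ and the degree is multiplied by $t$. Applying Lemma~\ref{lem:planes} for each fixed element of $Y$ and averaging shows that the error grows by at most the error in that lemma.

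To reduce the degree, suppose that it is at most $b$, and repeat the tuples to make it $tb$. Pass to the ground set $\Omega\times\mathbb F_b^q$, and replace the $tb$ occurrences of each $v\in\Omega$ by the $tb$ hyperplanes $\{v\}\times Q$. The arity is multiplied by $b^{q-1}$ and the degree becomes $t$. If we had replaced each occurrence by all of $\{v\}\times\mathbb F_b^q$, then the error would not have grown, by averaging over the second coordinate. Every pair $(v,Q)$ is used exactly once, so using the hyperplanes adds at most the error in Lemma~\ref{lem:planes}.

Let $x_0$ be a large constant. We claim that for each power of two $x\ge x_0$ and each $n$ there is a design with arity and degree at most $2^x$ and error at most $6q^2/x$. Fix a bound on $n$ and use downward induction on $x$. If $x\ge n$, take the single tuple listing all elements.

For the induction step, choose a power of two $t\le x^C$ for which Lemma~\ref{lem:planes} gives error at most $1/x$. If $n\le2qx$, start with the single tuple. Otherwise take the design for $2x$ on $2^{n-2qx}$ elements and reduce its degree using $b=2^{2x}$. In both cases the arity is at most $2^{2qx}$ and the degree is at most $t$. Now reduce the arity using $b=2^{x/q}$ until it is at most $2^x$. This takes at most $2q^2$ steps, so the final degree is at most $t^{2q^2+1}\le2^x$. The error is at most $3q^2/x+(2q^2+1)/x\le6q^2/x$, which proves the claim. A large constant $x$ gives the lemma.
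\end{proof}

The colors that are still missing will form an unknown subset of $[k]$, so we combine the design with hashing.

\begin{lem}\label{lem:nets}
There is a constant $a$ with the following property. For every power of two $y\le k$, there are at most $\log(k/y)+4$ lists, each consisting of at most $Cy$ subsets of $[k]$, such that the following holds. Let $I\subseteq J\subseteq[k]$ with $|I|=y$ and $|J|\le2y$. Let $\PP$ be a system of VC-dimension at most $d$ whose members are subsets of $I$ of size at least $y/4$. Then, in one of the lists, at least half of the sets $R$ satisfy $|R\cap J|\le a$ and meet every member of $\PP$.
\end{lem}

\begin{proof}
Take the design of Lemma~\ref{lem:design} with error $2^{-21}$ on a set $\Omega$ of size $2^{16}y$. For a random map $\varphi:[k]\to\Omega$ and a fixed $I$, the probability that at least $y/8$ elements of $I$ collide with an earlier element of $I$ is at most $2^y2^{-16y/8}=2^{-y}$. There are at most $(ek/y)^y$ choices of $I$. Hence we can fix at most $\log(k/y)+4$ maps such that, for each $I$, one of them is injective on a set $I'\subseteq I$ with $|I'|\ge7y/8$. The list belonging to $\varphi$ consists of the sets $\varphi^{-1}(Q)$, where $Q$ runs over the design.

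For the map suited to $I$, the sets $\varphi(P\cap I')$ have VC-dimension at most $d$ and density at least $2^{-19}$. By Markov's inequality, at least three quarters of the tuples meet all of them. Also, the average of $|\varphi^{-1}(Q)\cap J|$ is at most $|J|a/|\Omega|\le a/4$, so at least three quarters of the tuples satisfy the size bound.
\end{proof}

\section{The packing of transversals}\label{sec:packing}

\begin{lem}\label{lem:uniform}
Let $s$ be large and $k\le s^2$. If all edges of $\HH\in\F$ have size between $s$ and $2s$, then $\HH$ has $k$ transversals such that each vertex belongs to at most $C(k/s+\log^Cs)$ of them.
\end{lem}

\begin{proof}
We gradually add colors from $[k]$ to the vertices. An edge misses a color if none of its vertices has that color. By a measure we mean a nonnegative function on $V$, and $\|\pi\|$ denotes its total mass. For the current assignment of colors, put
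\[
M(\pi,\theta)=\{c\in[k]:\text{some edge }A\text{ with }\pi(V\setminus A)\le\theta\text{ misses }c\}.
\]
These sets can only shrink as colors are added.

Let $t\ge2$ be an integer and let $\ell$ be a power of two. A $(t,\ell)$-state consists of a measure $\nu_u$ with $\|\nu_u\|\le t$ for each vertex $u$, and, for each edge $E$, a set $B_E\subseteq E$ of size at least $s/t$ and a measure $\pi_E$ supported on $E$, such that
\begin{equation}\label{eq:state}
\|(\pi_E-\nu_u)_+\|\le\tfrac12\quad\text{for all }u\in B_E,
\qquad\text{and}\qquad |M(\pi_E,1)|<\ell .
\end{equation}
Informally, $\pi_E$ certifies that few colors are missing near $E$, and the vertices of $B_E$ can see this certificate. If $\ell=1$, then no edge misses a color, since $\pi_E(V\setminus E)=0$.

Let $\ell_0$ be the least power of two exceeding $k$. Zero measures and $B_E=E$ give a $(2,\ell_0)$-state. We describe a phase that turns a $(t,\ell)$-state with $\ell>1$ into a $(t^{C_*},\ell/2^n)$-state, where $n=\min(t,\log\ell)$ and $C_*\ge2$ is a fixed integer. It adds at most
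\begin{equation}\label{eq:cost}
t^C(\ell/s+\log s)
\end{equation}
colors to each vertex.

This will prove the lemma. Indeed, let $(t_j,\ell_j)$ be the parameters before phase $j$. If a phase $j\ge1$ is needed, then $1<\ell_j\le2k\,2^{-t_{j-1}}$. Hence every phase has $t\le(3\log s)^{C_*}$. Moreover, $\sum_jt_j^C\ell_j=O(k)$, because $t_j=t_{j-1}^{C_*}$. The costs \eqref{eq:cost} thus have the claimed sum. We also note that by the end of a phase with parameter $t$, the number $\ell_0$ has been halved at most $2t$ times.

To prepare a phase, apply Lemma~\ref{lem:clique} with size bound $2s$ and $\gamma=1/(32t^3)$. For each edge $E$, take the resulting set $K\subseteq B_E$. In the order of the graph, choose consecutive blocks $K_0,\dots,K_{n+1}$ of $K$, each of size $\kappa=\lfloor|K|/(n+2)\rfloor$. Since $s$ is large, $|K|\le4t\kappa$ and $\kappa\ge\kappa_0$, where $\kappa_0=s/t^C$ does not depend on $E$. Write $\delta_z$ for the unit mass at $z$. For $0\le i\le n$ and $u\in V$, define
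\[
\pi^i=\frac4\kappa\Bigl(\sum_{z\in K_0}\min(\pi_E,\nu_z)+\sum_{z\in K_1\cup\dots\cup K_i}\delta_z\Bigr),
\qquad
\nu'_u=\frac4{\kappa_0}\sum_{z\in N(u)}(\nu_z+\delta_z).
\]
The measure $\pi^i$ is supported on $E$. The measure $\nu'_u$ does not depend on $E$, and $\|\nu'_u\|\le t^C$. A vertex $u\in K_{i+1}$ has all but $\gamma|K|$ vertices of the earlier blocks in $N(u)$. Therefore
\begin{equation}\label{eq:see}
\|(\pi^i-\nu'_u)_+\|\le\frac4\kappa\,\gamma|K|\,t\le\frac1{2t}\qquad\text{for all }u\in K_{i+1}.
\end{equation}

For each vertex $u$, use the packing lemma to partition all edges of $\HH$ into at most $t^C$ groups, such that $\nu'_u(A\triangle A')\le1/(2t)$ for any $A,A'$ in the same group. Also fix a partition of $V$ into at most $s^C$ cells, each meeting every edge in at most $4r$ vertices. It exists by Lemma~\ref{lem:spread} with $\lambda=s/(2r)$ and $M=2s$.

The phase has $n$ rounds. In round $i$, put $y=\ell/2^i$ and take the lists of Lemma~\ref{lem:nets}, with $d$ bounding the dual VC-dimension of the members of $\F$. There are at most $2t+4$ lists. Put $g=\lceil\kappa_0/(12r)\rceil$. From each list $\RR$, assign to every cell $\Delta$ independent random members, where $\Delta=\lceil C\log s+|\RR|/g\rceil+1$. Since $s^{Cg}2^{|\RR|}2^{-\Delta g}<1$, we can fix the assignment so that any $g$ cells together receive a member of any sublist containing at least half of $\RR$.

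Each vertex $u$ now acts as follows. For each of its groups, let $S$ be the set of colors missed by at least one edge of the group at the start of the round. For each $R$ assigned to the cell of $u$ with $|R\cap S|\le a$, add all colors of $R\cap S$ to $u$. As $\Delta\le t^C(\ell/s+\log s)$, the number of colors added in the phase is bounded as in \eqref{eq:cost}.

Fix an edge $E$, and let $M_i$ be the set $M(\pi^i,2-i/t)$ after $i$ rounds. We claim that
\begin{equation}\label{eq:halve}
|M_i|<\ell/2^i\qquad\text{for }0\le i\le n.
\end{equation}
If $\pi^0(V\setminus A)\le2$, then $\min(\pi_E,\nu_z)$ has mass at most $1/2$ outside $A$ for some $z\in K_0$. By \eqref{eq:state}, this gives $\pi_E(V\setminus A)\le1$. Hence $M_0\subseteq M(\pi_E,1)$, and the claim holds for $i=0$.

Suppose that it holds for $i-1$ and fails for $i$. Put $y=\ell/2^i$ and $J=M_{i-1}$, and choose $I\subseteq M_i\subseteq J$ of size $y$. For each $c\in I$, choose an edge $A_c$ that misses $c$ after round $i$ and satisfies $\pi^i(V\setminus A_c)\le2-i/t$. By the definition of $\pi^i$, each $A_c$ contains at least half of $K_i$. Consequently, at least $\kappa/3$ vertices $u\in K_i$ have
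\[
|P_u|\ge y/4,\qquad\text{where }P_u=\{c\in I:u\in A_c\}.
\]
These vertices meet at least $g$ cells, and their sets $P_u$ have VC-dimension at most $d$. By Lemma~\ref{lem:nets} and the choice of the assignment, the cell of one such $u$ received a set $R$ with $|R\cap J|\le a$ that contains a color $c\in P_u$.

Let $A$ be any edge in the same group as $A_c$ at $u$. By \eqref{eq:see},
\[
\pi^{i-1}(V\setminus A)\le\pi^{i}(V\setminus A_c)+\nu'_u(A_c\setminus A)+\frac1{2t}\le2-\frac{i-1}t .
\]
Thus the set $S$ of this group is contained in $J$, and so $|R\cap S|\le a$. It also contains $c$, so $u$ received the color $c$ in round $i$. But $u\in A_c$ and $A_c$ misses $c$. This contradiction proves \eqref{eq:halve}.

Finally, $2-n/t\ge1$. By \eqref{eq:see} and \eqref{eq:halve}, the measures $\nu'_u$ and $\pi^n$ and the sets $K_{n+1}$ form a $(t^{C_*},\ell/2^n)$-state for a large enough constant $C_*$.
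\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $x\le1$. We may also assume that $k$ is large, since otherwise we can take $T_1=\dots=T_k=V$. Put $m=\lceil k/\log^bk\rceil$ for a constant $b$ chosen below, so that $k\le m^2$. Replace each vertex $v$ by $\lceil mx(v)\rceil$ twins. The resulting hypergraph belongs to $\F$ and is $m$-heavy.

Apply Lemma~\ref{lem:large} to its edges of size at least $2^{C\log^2k}$. Divide the other edges into $O(\log^2k)$ classes with sizes in $[2^im,2^{i+1}m)$, and apply Lemma~\ref{lem:uniform} to each class. For each $c\in[k]$, take the union of the $c$th transversals from all these applications. Every new vertex is used at most
\[
\sum_{i\ge0}\frac{Ck}{2^im}+\log^{C'}k\le 2C\log^bk+\log^{C'}k
\]
times, where $C'$ does not depend on $b$. Take $b=C'$, and put $v$ into $T_c$ if one of its twins lies in the $c$th union. Each $T_c$ is a transversal of $\HH$, and $v$ is used at most
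\[
(mx(v)+1)(2C+1)\log^bk\le(2C+1)\bigl(kx(v)+2\log^bk\bigr)
\]
times.
\end{proof}

The additive term in Theorem~\ref{thm:main} cannot be omitted, since $x$ may be arbitrarily small everywhere. In our proof it comes from letting every vertex take part in every round and in every range of edge sizes. We do not know whether it can be replaced by a constant.

\begin{thebibliography}{99}\small

\bibitem{Ass83} P.~Assouad, Densit\'e et dimension, \emph{Ann. Inst. Fourier} 33 (1983).

\bibitem{Ber72} C.~Berge, Balanced matrices, \emph{Math. Programming} 2 (1972).

\bibitem{CGKS12} T.~M.~Chan, E.~Grant, J.~K\"onemann, and M.~Sharpe, Weighted capacitated, priority, and geometric set cover via improved quasi-uniform sampling, \emph{Proc. SODA}, 2012.

\bibitem{survey} G.~Dam\'asdi, B.~Keszegh, J.~Pach, D.~P\'alv\"olgyi, and G.~T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509.

\bibitem{DMOZ23} D.~Doron, D.~Moshkovitz, J.~Oh, and D.~Zuckerman, Almost Chor--Goldreich sources and adversarial random walks, \emph{Proc. STOC}, 2023.

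\bibitem{GV11} M.~Gibson and K.~Varadarajan, Optimally decomposing coverings with translates of a convex polygon, \emph{Discrete Comput. Geom.} 46 (2011).

\bibitem{Hau95} D.~Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, \emph{J. Combin. Theory Ser. A} 69 (1995).

\bibitem{PP16} J.~Pach and D.~P\'alv\"olgyi, Unsplittable coverings in the plane, \emph{Adv. Math.} 302 (2016).

\bibitem{P1} D.~P\'alv\"olgyi, Note on polychromatic coloring of hereditary hypergraph families, arXiv:2309.04603.

\bibitem{P2} D.~P\'alv\"olgyi, Note on polychromatic coloring of hereditary hypergraph families II, arXiv:2604.24412.

\bibitem{P3} D.~P\'alv\"olgyi, Note on polychromatic coloring of hereditary hypergraph families III, arXiv:2611.28664.

\bibitem{RVW02} O.~Reingold, S.~Vadhan, and A.~Wigderson, Entropy waves, the zig-zag graph product, and new constant-degree expanders, \emph{Ann. of Math.} 155 (2002).

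\bibitem{Smo07} S.~Smorodinsky, On the chromatic number of geometric hypergraphs, \emph{SIAM J. Discrete Math.} 21 (2007).

\bibitem{Var10} K.~Varadarajan, Weighted geometric set cover via quasi-uniform sampling, \emph{Proc. STOC}, 2010.

\end{thebibliography}

\end{document}
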